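# Thick subcategories on abelian surfaces and points outside the twisted Fourier–Mukai loci in Matsui spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the thick subcategories of the derived category of a complex abelian surface. A proper thick subcategory is either generated by a semibrick or, after a twisted Fourier–Mukai transform, generated by a semibrick together with all complexes supported on a union of curves. No finite generation or compatibility with the tensor product is assumed.

As an application, we show that a point of the Matsui spectrum lies outside the twisted Fourier–Mukai locus if and only if it is generated by a semibrick. There are $2^{\#\mathbb C}$ such points, which disproves an upper bound expected by Matsukawa.

## 1. Introduction

In 2020, Elagin and Lunts described the finitely generated thick subcategories of the derived category of a smooth projective curve [EL]. Their argument uses the splitting of a complex into its cohomology sheaves, which fails on a surface. In higher dimension, supports classify the thick subcategories of perfect complexes on affine noetherian schemes [Ne1], and the thick tensor ideals in general [Th]. On a projective variety, however, thick subcategories are rarely ideals.

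In this paper, we classify all thick subcategories on abelian surfaces.

The question comes from the Matsui spectrum $\operatorname{Spec}_\triangle$ [Ma]. Its points are the *prime* thick subcategories, those admitting a smallest strictly larger thick subcategory. Ito [It] introduced the locus covered by Fourier–Mukai partners. This locus is the whole spectrum for an elliptic curve [HO], and it was studied for abelian varieties in [IM]. Matsukawa [Mk] found at least $\#\mathbb C$ further points on simple complex abelian varieties of dimension at least two, by a counting argument that does not describe them. Our classification gives their structure on every abelian surface.

Let $A$ be a complex abelian surface and $D=\mathrm D^b(\operatorname{coh}A)$. An object $B$ is a *brick* if $\operatorname{End}B=\mathbb C$ and $\operatorname{Ext}^{<0}(B,B)=0$. A *semibrick* is a set of bricks, possibly infinite, such that $\operatorname{Ext}^{\le0}(B,B')=0$ for distinct members. A *twisted partner* is an abelian surface $A'$ with a Brauer class $\alpha$ and an equivalence $\Phi:\mathrm D^b(A',\alpha)\to D$. For $Z\subset A'$, we write $D_Z$ for the category of complexes supported in $Z$.

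**Theorem 1.1 (Classification of thick subcategories).** *The proper thick subcategories of $D$ are exactly the following.*

1. *$\langle\mathfrak B\rangle$, where $\mathfrak B$ is a semibrick.*
2. *$\Phi\langle D_Z,\mathfrak B\rangle$, where $(A',\alpha,\Phi)$ is a twisted partner, $Z\subset A'$ is a nonempty, possibly infinite, union of curves, and $\mathfrak B$ is a semibrick of twisted sheaves with supports disjoint from $Z$.*

*No subcategory is of both types.*

The main work concerns maximal proper thick subcategories, which we call *maximal*.

**Theorem 1.2 (Maximal thick subcategories).** *Let $\mathcal P$ be the slicing of a Bridgeland stability condition $\sigma_{\beta,\omega}$ with $\beta,\omega$ rational. A maximal thick subcategory of $D$ is either the category of all torsion complexes on a twisted partner, or is generated by a semibrick contained in $\mathcal P(a-1,a]$ or $\mathcal P[a-1,a)$ for some $a\in\mathbb R$.*

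The *twisted Fourier–Mukai locus* consists of the primes $\Phi\{E\mid E_y=0\}$, where $y$ runs over the scheme-theoretic points of all twisted partners.

**Theorem 1.3 (Outside the twisted Fourier–Mukai locus).**

1. *A point of $\operatorname{Spec}_\triangle D$ lies outside the twisted Fourier–Mukai locus if and only if it is generated by a semibrick.*
2. *There are exactly $2^{\#\mathbb C}$ such points.*

Part (2) disproves the bound $\#\operatorname{Spec}_\triangle\le\max\{\#k,\aleph_0\}$ expected in [Mk, §1]. We also obtain a test for classical generation; see [IO, Pi] for related results.

**Corollary 1.4 (Generation).** *If bricks $E_1,\dots,E_n$ do not classically generate $D$, then they can be shifted so that each $\operatorname{Ext}^*(E_i,t_x^*E_j\otimes P)$ is concentrated in degree one for general $(x,P)\in A\times\operatorname{Pic}^0A$.*

*In particular, let $L_1,\dots,L_n$ be line bundles such that $L_j\otimes L_i^{-1}$ is nondegenerate of index $\iota_{ij}$ for $i\ne j$. They classically generate $D$ if and only if there are no integers $n_i$ with $\iota_{ij}=1+n_j-n_i$ for all $i\neq j$.*

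As on curves of higher genus, the classification is in terms of semibricks. We do not list the semibricks themselves, since every stable sheaf is a brick.

The proof has three parts. Given a proper thick subcategory, we construct an orthogonal quasi-coherent complex whose phases lie in an arbitrarily short interval (§3). This gives a t-structure on every maximal thick subcategory (§4). The Hodge index theorem then shows that either its heart has finite length or the subcategory consists of torsion complexes (§5).

### Notations and assumptions

We write $\mathcal D=\mathrm D_{\rm qcoh}(A)=\operatorname{Ind}D$, and take limits and colimits in its stable enhancement. Objects of $D$ are called *compact*. The thick closure of $W$ is $\langle W\rangle$. A subcategory of an abelian category is *wide* if it is closed under kernels, cokernels and extensions. Signs in duality pairings are suppressed.

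## 2. Preliminaries

### Quasi-coherent complexes

For $C\in D$ and $M\in\mathcal D$, Serre duality gives
$$\operatorname{Hom}(M,C[2])=\operatorname{Hom}(C,M)^*.\tag{2.1}$$
A morphism is *phantom*, respectively *pure*, if $\operatorname{Hom}(C,-)$ sends it to zero, respectively to an injection, for every $C\in D$; see [Kr]. By (2.1), a phantom with compact target is zero, and morphisms to compact objects extend along pure morphisms. Cohomology sheaves are generated by the images of maps from shifted line bundles. Hence phantoms vanish on cohomology sheaves, and pure morphisms are injective on them.

Let $M^\vee$ be the internal dual in $\mathcal D$. For a filtered colimit $N=\operatorname{colim}N_i$ of compact objects, put
$$\operatorname{Hom}^c(M,N)=H^0(A,M^\vee\otimes N)=\operatorname{colim}\operatorname{Hom}(M,N_i).$$
This is cohomological in both variables, and (2.1) gives
$$\operatorname{Hom}(N,M^{\vee\vee})=\operatorname{Hom}^c(M,N[2])^*.\tag{2.2}$$
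In particular $\operatorname{Hom}(C,M^{\vee\vee})=\operatorname{Hom}(C,M)^{**}$, so $M\to M^{\vee\vee}$ is pure.

We write $T^\perp\subset\mathcal D$ and ${}^\perp M\subset D$ for orthogonals in all degrees. If $T$ is a proper thick subcategory, then $T^\perp\ne0$ [Ne2]. Since $D$ has a classical generator, $T$ lies in a maximal thick subcategory. If $T$ is maximal, then $T={}^\perp M$ for every nonzero $M\in T^\perp$.

A bounded t-structure on $D$ with heart $\mathcal A$ extends to $\mathcal D$, with heart $\operatorname{Ind}\mathcal A$ and with truncations commuting with filtered colimits [Lu, §C.2.4].

### Semibricks and translates

The extension closure of a semibrick $\mathfrak B$ is the heart of a bounded t-structure on $\langle\mathfrak B\rangle$. It has finite length, and its simple objects are the members of $\mathfrak B$ [Bo, Theorem 2.5].

Every nonzero wide subcategory of a heart in $D$ contains a brick. Indeed, the image of a nonzero noninvertible endomorphism of $F$ has an endomorphism algebra of smaller dimension than $\operatorname{End}F$.

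Put $\mathbb G=A\times\operatorname{Pic}^0A$. For $g=(x,P)$, we call $Y_g=t_x^*Y\otimes P$ a *translate* of $Y$. Let $(R,\mathfrak m)$ be the local ring of $\mathbb G$ at the origin. Restrict the family of translates to $\operatorname{Spec}R/\mathfrak m^n$ and push it forward to $A$. This defines exact functors $Y\mapsto Y^{(n)}$ and a natural tower
$$\cdots\to Y^{(2)}\to Y^{(1)}=Y,$$
whose successive fibers are finite sums of copies of $Y$.

Each $h\in\mathrm{HH}^1=H^1(\mathcal O_A)\oplus H^0(T_A)$ defines a natural morphism $h_M:M\to M[1]$ on $\mathcal D$. It vanishes on cohomology sheaves.

**Lemma 2.1.** *Let $Y,C\in D$ with $Y\neq0$.*

1. *Some $h\in\mathrm{HH}^1$ has $h_Y\ne0$.*
2. *If $\operatorname{Ext}^*(Y_g,C)=0$ for all $g$, then $C=0$.*
3. *Suppose $\operatorname{Ext}^{<0}(C,Y)=0$, and $\operatorname{Hom}(C,Y_g)=0$ for general $g$. For each $l$, the map $\operatorname{Hom}(C,Y^{(n)})\to\operatorname{Hom}(C,Y^{(l)})$ is zero for $n\gg0$.*
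4. *The hypotheses of (3) hold if $C$ and $Y$ lie in the extension closure of one semibrick.*

*Proof.* (1) Otherwise all $h$ vanish on the top cohomology sheaf of $Y$. Its Atiyah class is then zero, so it is locally free. Taking the trace of the action of $H^1(\mathcal O_A)$ shows that its rank is zero, which is absurd.

(2) The Fourier–Mukai transform gives $t_x^*Y^\vee\otimes C=0$ for every $x$.

(3) Over $R$, the family $\operatorname{RHom}(C,Y_g)$ is represented by a finite free complex $K^0\to K^1\to\cdots$. Its first differential is injective, and its reduction modulo $\mathfrak m^n$ computes $\operatorname{RHom}(C,Y^{(n)})$. Apply the Artin–Rees lemma.

(4) We may assume that $C$ and $Y$ are members of the semibrick. If they are distinct, use semicontinuity. If $\operatorname{Hom}(Y,Y_g)\ne0$ for general $g$, its dimension is constantly one near the origin. The identity then deforms to isomorphisms, so $Y_g\cong Y$ for all $g$. Thus the cohomology sheaves of $Y$ are locally free and $\operatorname{Pic}^0A$-invariant. Their determinants give a contradiction. ∎

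Let $\Lambda$ be the algebraic Mukai lattice. It has signature $(2,\operatorname{rk}\mathrm{NS}(A))$, and $v(E)\cdot v(F)=-\chi(E,F)$. The lattice is even, so Lemma 2.1(1) gives $v(B)^2\ge0$ for every brick $B$.

A brick $S$ with $v(S)^2=0$ is a shift of a simple semi-homogeneous sheaf [JO]. Its translates are parametrized by the abelian surface $A'=\mathbb G/\operatorname{Stab}(S)$. The twisted universal family defines an equivalence $\mathrm D^b(A',\alpha)\to D$ taking skyscraper sheaves to these translates [Mu1, La]. We call this the *partner attached to $S$*. The group $\mathbb G$ acts on its twisted sheaves by translations and line bundle twists. Its torsion complexes correspond to
$$T_S=\{E\in D\mid \operatorname{Ext}^*(S_g,E)=0\text{ for general }g\}.$$

### Stability conditions

We use only the connected family $\sigma=\sigma_{\beta,\omega}$ of [Br2, §15], where $\beta,\omega\in\mathrm{NS}(A)_{\mathbb R}$ and $\omega$ is ample. We normalize the central charge as
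$$Z_\sigma(x)=e^{\beta+i\omega}\cdot x/\sqrt{\omega^2}.$$
These stability conditions are determined by their central charges and by the stability of skyscraper sheaves in phase one. Thus they are $\mathbb G$-invariant, and the dual slicing $\phi\mapsto\mathcal P(-\phi)^\vee$ belongs to $\sigma_{-\beta,\omega}$. The real and imaginary parts of $e^{\beta+i\omega}$ span a positive plane in $\Lambda_{\mathbb R}$, and every positive plane occurs.

We write $E_{>a}$, $E_a$, and so on for Harder–Narasimhan (HN) truncations, and $\phi^\pm(E)$ for the extreme phases. The *mass* $m(E)$ is the sum of $|Z_\sigma|$ over the HN factors. Distances between slicings are as in [Br1].

Let $x^\perp$ be the orthogonal projection of $x$ to $\ker Z_\sigma$. Then
$$x\cdot y=\operatorname{Re}\bigl(Z_\sigma(x)\overline{Z_\sigma(y)}\bigr)-(x^\perp,y^\perp)\tag{2.3}$$
for a Euclidean inner product $(\ ,\ )$. Consequently
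$$K_\sigma(\phi)=\{x\in\Lambda_{\mathbb R}\mid x^2\ge0,\ Z_\sigma(x)=e^{i\pi\phi}\}$$
is a compact ball, and
$$x,y\in K_\sigma(\phi)\ \Longrightarrow\ x\cdot y\ge0,\text{ with equality only if }x=y.\tag{2.4}$$
Stable objects are bricks. Hence objects of bounded mass have only finitely many classes, and each $\mathcal P(\phi)$ is the extension closure of a semibrick.

We call $\sigma$ *rational* if $\beta$ and $\omega$ are rational. In that case, a phase $\theta$ is *rational* if $e^{i\pi\theta}\in\mathbb R\cdot Z_\sigma(\Lambda)$. For such a phase, $\operatorname{Im}(e^{-i\pi\theta}Z_\sigma)$ has discrete image. Since $\mathcal P(\theta)$ has finite length, it follows that $\mathcal P(\theta-1,\theta]$ is noetherian and $\mathcal P[\theta,\theta+1)$ is artinian.

For $0\ne M\in\mathcal D$, put
$$\phi^+(M)=\sup\{\phi\mid\operatorname{Hom}(\mathcal P(\phi),M)\ne0\}.$$
If this is finite for one $\sigma$, it is finite for all $\sigma$ and is continuous in $\sigma$. We say that $M$ has *type $[b,a]$* if
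$$\operatorname{Hom}(\mathcal P(>a),M)=0=\operatorname{Hom}(M,\mathcal P(<b)).$$

## 3. Splitting orthogonal objects

Fix a rational $\sigma$ and a rational phase $\theta$. In this section, $D^{\le0}=\mathcal P(\ge\theta)$ and $D^{\ge1}=\mathcal P(<\theta)$. The symbols $H^i$ and $\tau$ refer to this t-structure, whose heart is artinian.

**Definition 3.1.** An object $N\in\mathcal D$ is *weakly $\le s$* if $\operatorname{Hom}(N,D^{\ge s+1})=0$, or equivalently $\operatorname{Hom}(D^{\ge s+3},N)=0$. A *cut* is a fiber sequence
$$M_+\to M\to M_-$$
with $M_+$ weakly $\le0$ and $M_-\in\mathcal D^{\ge1}$.

Cuts are closed under extensions and filtered colimits. Our t-structure is at finite distance from the standard one. Hence there is $c\ge0$ such that every weakly $\le s$ object lies in $\mathcal D^{\le s+c}$ and has no cohomology sheaves above degree $s+c$.

**Setting 3.2.** Fix $s\ge c$, a set $\mathcal C\subset D$, and $G\in D$. We consider objects $M$ with $\operatorname{Hom}(\mathcal C,M)=0$, marked by a morphism $m:G\to M$, in one of two situations.

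- (I) $G[1]\in\mathcal C$. We call $(M,m)$ *admissible* if $m\ne0$.
- (II) $G=L[-d]$, with $L$ a line bundle and $d>s+c$. We call $(M,m)$ *admissible* if $m$ is nonzero on the $d$-th cohomology sheaf.

In both situations, admissibility is preserved by filtered colimits, and by the maps from $M$ to each of
$$M^{\vee\vee},\qquad \operatorname{Cone}(h:M[-1]\to M),\qquad \operatorname{Cone}(f:M[-1]\to M^{\vee\vee}).\tag{3.1}$$
Here $h\in\mathrm{HH}^1$, and $f$ factors through a weakly $\le s$ object. For the two cones in (I), this follows from $\operatorname{Hom}(G,M[-1])=0$. In (II), both $h$ and $f$ vanish on the $d$-th cohomology sheaf.

The next construction is that of positively closed models in model theory [BP].

**Lemma 3.3.** *If an admissible pair exists, there is one with a cut $M_+\to M\to M_-$ satisfying the following conditions.*

- *(a) Every $h\in\mathrm{HH}^1$ acts on $M_\pm$ by phantoms.*
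- *(b) For every nonzero $y:C\to M_-$ with $C$ compact, there is $\mu:M_-\to C'$ with $C'\in D^{\ge1}$ and $\mu y\ne0$.*
- *(c) The map $M\to\operatorname{Cone}(f)$ is pure for every $f$ as in (3.1).*

*In situation (I), one cut works for all $s$.*

*Proof.* Start with the ordinary truncation of an admissible object. Well-order the morphisms from compact objects to its three terms. Treat them in turn: if the current image of such a morphism can be killed by a map of admissible cuts, apply one such map. Take colimits at limit stages. Repeat this whole procedure countably many times, and take the colimit.

Every map from the resulting cut to an admissible cut is pure on all three terms. Indeed, any morphism from a compact object that it kills would have been killed at its turn. Applying this to the cone of $h$ proves (a).

For $N\in\mathcal D$, truncate $N^\vee$ with respect to the aisle $(D^{\ge1})^\vee$, and dualize. By (2.1), this gives a cut of $N^{\vee\vee}$. Its last term is a cofiltered limit $\lim C_i$ with $C_i\in D^{\ge1}$, and
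$$\operatorname{Hom}(C,\lim C_i)=\lim\operatorname{Hom}(C,C_i)$$
for compact $C$. The mapping space from $M_+$ to $\lim C_i$ is contractible. Thus every map $M\to N^{\vee\vee}$ extends to a map of cuts. Taking $N=M$ proves (b), and taking $N=\operatorname{Cone}(f)$ proves (c). ∎

Condition (c) is a form of rigidity. The following proof uses it to show that a determinant is constant under perturbations of the gluing map. The diagram chase in Step 2 is modeled on Mukai's lemma [Mu2, §2].

**Proposition 3.4.** *Take a cut as in Lemma 3.3. If $E\in D^{\le s}$ and $\operatorname{Hom}(E,M)=\operatorname{Hom}(E,M[1])=0$, then $\operatorname{Hom}(E,M_-)=0$.*

*Proof.* Put $N=\tau_{\le s}M_-$ and $M'=M\times_{M_-}N$. There is a triangle
$$M_+\to M'\xrightarrow{\pi}N\xrightarrow{\xi}M_+[1].$$
Put $V=\operatorname{Hom}(E,N)=\operatorname{Hom}(E,M_-)$. The map $\xi$ identifies $V$ with $\operatorname{Hom}(E,M_+[1])$. Using this identification, let $\mathfrak a,\mathfrak b,\mathfrak e\subset\operatorname{End}V$ be the images of
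$$\operatorname{Hom}^c(N,N),\qquad\operatorname{Hom}^c(M_+[1],M_+[1]),\qquad\operatorname{Hom}^c(N,M_+[1]),$$
respectively. They consist of finite rank operators, and
$$\mathfrak a+\mathfrak b+\mathfrak b\mathfrak e+\mathfrak e\mathfrak a\subset\mathfrak e.\tag{3.2}$$

*Step 1. Every element of $\mathfrak a$ or $\mathfrak b$ is nilpotent.*

Otherwise Fitting's lemma, applied to a compact object through which the endomorphism factors, gives a nonzero compact summand $C$ of $N$ or of $M_+$. By (a), $h_C=0$ for all $h$. In the case of $N$, we use here that $\operatorname{Hom}(C,N[1])\to\operatorname{Hom}(C,M_-[1])$ is injective, because $C\in D^{\le s}$. This contradicts Lemma 2.1(1).

*Step 2. For each $e\in\mathfrak e$ there is a finite-dimensional $V_0\supset\operatorname{im}e$ with the following property. On any finite-dimensional subspace, $e$ agrees with an element of $\mathfrak a+\mathfrak b$ whose image lies in $V_0$.*

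Represent $e$ by $x[1]\circ\lambda$, where $x:C\to M_+$, $\lambda:N\to C[1]$ and $C\in D^{\le s}$. Let $V_0$ be the image of $\operatorname{Hom}(E,C[1])$ in $V$. Composition with $\pi$ and $x$ defines
$$J=\ker\bigl(\operatorname{Hom}(N,C[1])\to\operatorname{Hom}^c(M',M[1])\bigr).$$

Elements of $J$ give operators in $\mathfrak a+\mathfrak b$. To see this, let $\eta\in\operatorname{Hom}^c(N,M_+[1])$ vanish in $\operatorname{Hom}^c(M',M[1])$. Then $\eta\pi$ lifts to $\operatorname{Hom}^c(M',M_-)$. Since $\operatorname{Hom}^c(M_+,M_-)=0$, this lift comes from some
$$a\in\operatorname{Hom}^c(N,M_-)=\operatorname{Hom}^c(N,N).$$
Thus $(\eta-\xi a)\pi=0$, and $\eta=\xi a+b\xi$ for some $b\in\operatorname{Hom}^c(M_+[1],M_+[1])$.

It remains to prove that $J$ is weakly dense in $\operatorname{Hom}(N,C[1])=\operatorname{Hom}(C[-1],N)^*$. This suffices because the restriction of the operator to a finite-dimensional subspace depends on finitely many evaluations of $\lambda$. So let $y:C[-1]\to N$ annihilate $J$. We show that $y=0$.

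The functional $y$ is induced by a functional on $\operatorname{Hom}^c(M',M[1])$. By (2.2), the latter gives
$$f:M[-1]\to M'^{\vee\vee}\to M^{\vee\vee},$$
and $M'^{\vee\vee}$ is weakly $\le s$. The restriction $f|_{C[-1]}$ and the map $y$ have the same image in $\operatorname{Hom}(C[-1],M_-^{\vee\vee})$. Since $M_+\to M_+^{\vee\vee}$ is pure, the image $\bar y:C[-1]\to M_-$ of $y$ lifts to some $\tilde y:C[-1]\to M$. The difference $\tilde y-f|_{C[-1]}$ factors through $M_+^{\vee\vee}$. Hence so does the image of $\tilde y$ in $\operatorname{Cone}(f)$.

Let $\mu:M_-\to C'$ with $C'\in D^{\ge1}$. By (c), the composite $M\to C'$ extends to $\operatorname{Cone}(f)$. As $M_+^{\vee\vee}$ is weakly $\le0$, we obtain $\mu\bar y=0$. By (b), $\bar y=0$. Since $\operatorname{Hom}(C,\tau_{>s}M_-)=0$, also $y=0$.

*Step 3. We have $\det(1+te)=1$ for every $e\in\mathfrak e$.*

Consider $Q=1+t^ke(t)$ with $k\geq1$ and $e(t)\in\mathfrak e[t]$. Choose a finite-dimensional subspace containing the images of all coefficients of $e(t)$ and the space $V_0$ for $e(0)$. By Step 2, we may replace $e(0)$ by some $a+b\in\mathfrak a+\mathfrak b$ without changing $\det Q$. By (3.2),
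$$(1-t^kb)\,Q\,(1-t^ka)\in1+t^{k+1}\mathfrak e[t].$$
By Step 1, this has the same determinant as $Q$. Induction gives $\det(1+te)\equiv1\pmod{t^k}$ for every $k$.

*Step 4. Every $v\in V$ lies in $\mathfrak e v$.*

Otherwise (2.1) gives $w:M_+[-1]\to E$ that annihilates $\mathfrak ev$ and has $\langle w,\xi v\rangle\ne0$. Varying $x$ and $\lambda$ as in Step 2, we see that $vw$ is phantom. Regard $v$ as a map to $M_-$. Then $\mu vw=0$ for every $\mu:M_-\to C'$ with $C'\in D^{\ge1}$.

The heart is artinian, so we can choose $\mu$ such that $K=\ker H^1(\mu v)\subset H^1(E)$ is smallest. By (b), $H^1(v)$ vanishes on $K$. Form the triangle $E'\to E\to E''$ with
$$E'\in D^{\le1},\quad H^1(E')=K,\qquad E''\in D^{\ge1},\quad H^1(E'')=H^1(E)/K.$$
Then $v|_{E'}=0$. The induced map $E''\to C'$ is injective on $H^1$, so its fiber lies in $D^{\ge2}$. Since $M_+$ is weakly $\le0$ and $\mu vw=0$, the composite $M_+[-1]\to E''$ vanishes. Thus $w$ factors through $E'$, and $\langle w,\xi v\rangle=0$. This is a contradiction.

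By Step 3, no element of $\mathfrak e$ has eigenvalue one. Step 4 therefore gives $V=0$. ∎

**Corollary 3.5.** *Let $T$ be a proper thick subcategory, and let $\sigma$ be rational.*

1. *Suppose $0\ne M\in T^\perp$ and $a=\phi^+(M)<\infty$. For every $0<\epsilon<1$, there is a nonzero object of $T^\perp$ of type $[a-\epsilon,a]$.*
2. *There is $0\ne M\in T^\perp$ with $\phi^+(M)<\infty$.*

*Proof.* (1) Choose a nonzero map $G\to M$ with $G$ semistable of phase greater than $a-\epsilon$. Choose a rational phase $\theta\in(a-\epsilon,\phi(G))$. Apply Lemma 3.3 in situation (I), with $\mathcal C=T\cup\mathcal P(>a)$. By Proposition 3.4, both $M_\pm$ lie in $T^\perp$. The marking lifts to $M_+$, so $M_+\ne0$. This object has type $[\theta,a]$.

(2) First let $T=\langle E\rangle$. Choose $s\ge c$ such that every shift of $E$ lies in $D^{\le s}$ or in $D^{\ge2}$. A suitable shift of a nonzero object of $T^\perp$ admits a marking as in (II), with $\mathcal C=T$. Apply Lemma 3.3.

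If $E[i]\in D^{\le s}$, then $\operatorname{Hom}(E[i],M_-)=0$ by Proposition 3.4. Otherwise this group equals $\operatorname{Hom}(E[i-1],M_+)$, which vanishes since $E[i-1]\in D^{\ge3}$. Thus $M_-\in T^\perp$. Its $d$-th cohomology sheaf is nonzero, and $\phi^+(M_-)\le\theta$.

For general $T$, let $I$ run over the finite sets of objects of $T$. By the preceding case, part (1), and a shift, there is $0\ne M_I\in\langle I\rangle^\perp$ of type $[0,2]$. Only finitely many shifts of a fixed classical generator can map nontrivially to objects of this type. Their sum therefore maps nontrivially to every $M_I$. Hence
$$M=\operatorname*{colim}_I\prod_{I'\supset I}M_{I'}$$
is nonzero. It lies in $T^\perp$ and has type $[0,2]$. ∎

## 4. Truncations of maximal thick subcategories

In the next two lemmas, $M$ has type $[b,a]$ with $a-1<b\le a$, and $E\in{}^\perp M$ has no HN phases in $[b,a)$. Put
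$$S=E_a,\qquad F=E_{(a,a+1]}[-1].$$

**Lemma 4.1.**

1. *$E_{>a}\in{}^\perp M$ if and only if $\operatorname{Hom}(M,S)=0$. Also, $E_{\ge a}\in{}^\perp M$ if and only if $\operatorname{Hom}(S,M)=0$.*
2. *$\operatorname{Ext}^1(S,M)=\operatorname{Ext}^1(M,S)=0$.*
3. *There is an isomorphism $\operatorname{Hom}(F,M)^*\cong\operatorname{Hom}(M,S)$ for which the pairing of $v$ and $w$ depends only on $wv$.*

*Proof.* The group $\operatorname{Ext}^i(E_{>a},M)$ vanishes for $i\le0$. By orthogonality and (2.1), its dual is $\operatorname{Hom}(M,E_{\le a}[1-i])$. This vanishes for $i\ge2$ and equals $\operatorname{Hom}(M,S)$ for $i=1$. Also $\operatorname{Ext}^1(E_{>a},M)=\operatorname{Hom}(F,M)$. This proves (3), by naturality of the Serre pairing.

In the same way, $\operatorname{Ext}^*(E_{\ge a},M)$ is concentrated in degree zero, where it equals $\operatorname{Hom}(S,M)$. This proves (1). The triangle $E_{>a}\to E_{\ge a}\to S$ and duality give (2). ∎

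**Lemma 4.2.** *At least one of $\operatorname{Hom}(M,S)$ and $\operatorname{Hom}(S,M)$ is zero.*

*Proof.* Suppose both are nonzero, and work in $\mathcal A=\mathcal P(a-1,a]$. Let $U$ be the truncation of $M$ for the aisle $\mathcal P(\ge a)$. It is a nonzero object of $\operatorname{Ind}\mathcal P(a)$, so it has a stable subobject $G\in\mathcal P(a)$. Lemma 4.1(2) gives $\operatorname{Ext}^1(S,U)=0$.

By the same statement, every $w:M\to S$ lifts compatibly to maps $w_n:M\to S^{(n)}$. By Lemma 2.1(3),(4), $w$ therefore kills every map to $M$ from an object of $\mathcal P(a)$. Since $\operatorname{Hom}(F,U)$ embeds in $\operatorname{Hom}(F,M)$, Lemma 4.1(3) gives
$$\operatorname{Hom}(F,U)=0.\tag{4.1}$$

Choose $v:F\to M$ and $w:M\to S$ with $wv\ne0$. Let $K_n$ and $I_n$ be the kernel and image of $w_nv:F\to S^{(n)}$. The $K_n$ decrease, and $I_n\in\mathcal P(a)$. We claim that $\operatorname{Hom}(K_n,G)\ne0$ for some $n$.

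If $v(I_n)\cdot v(G)$ is unbounded, so is $\dim\operatorname{Ext}^1(I_n,G)$. The claim then follows from the exact sequence
$$\operatorname{Hom}(K_n,G)\to\operatorname{Ext}^1(I_n,G)\to\operatorname{Ext}^1(F,G).$$

Otherwise, (2.4) and integrality give an $n$ such that every stable factor $G'$ of $K_n/K_l$, for $l\ge n$, has $v(G')\cdot v(G)=0$. Such a $G'$ is a translate of $G$. If it were not, stability and $\chi=0$ would make it orthogonal to all translates, contrary to Lemma 2.1(2).

Let $S_0\subset S$ be the largest subobject filtered by translates of $G$. The maps $w_lv$ restrict to a compatible system $K_n\to S_0^{(l)}$. This system is nonzero, since otherwise the nonzero map $I_n\to S$ would lift to every $S^{(l)}$. By Lemma 2.1(3), $\operatorname{Hom}(K_n,(S_0)_g)\ne0$ for general $g$. Hence $\operatorname{Hom}(K_n,G_g)\ne0$ for general $g$, and semicontinuity proves the claim.

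Write $K=K_n$, $I=I_n$ and $Y=S^{(n)}$, and choose a nonzero map $K\to G$. The obstruction to extending it to $F$ is a class $e\in\operatorname{Ext}^1(I,G)$. By the Serre dual of Lemma 2.1(3), the boundary of $e$ in $\operatorname{Ext}^2(Y/I,G)$ vanishes on $(Y/I)^{(l)}$ for large $l$. Thus the pullback of $e$ to $I^{(l)}$ comes from $\operatorname{Ext}^1(Y^{(l)},G)$.

Since $Y^{(l)}$ is an iterated extension of copies of $S$, we have $\operatorname{Ext}^1(Y^{(l)},U)=0$. Consequently the nonzero map $K^{(l)}\twoheadrightarrow K\to G\hookrightarrow U$ extends to $F^{(l)}$. This contradicts (4.1). ∎

**Proposition 4.3.** *Let $T$ be maximal and $\sigma$ rational. After possibly replacing both by their duals, there is $0\ne M\in T^\perp$ such that $a=\phi^+(M)$ is finite and $T$ is closed under $E\mapsto E_{>a}$.*

*Proof.* Take $M$ from Corollary 3.5(2), and nonzero objects $M_n\in T^\perp$ of type $[a-1/n,a]$. Each satisfies ${}^\perp M_n=T$. Suppose that $E\in T$ but $E_{>a}\notin T$. By Lemma 4.1, $\operatorname{Hom}(M_n,E_a)\ne0$ for large $n$.

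For any $E'\in T$, apply Lemmas 4.2 and 4.1 to $E\oplus E'$ and $M_n$, with $n$ large. This gives $E'_{\ge a}\in T$. The object $M_\infty=\prod M_n/\bigoplus M_n\in T^\perp$ satisfies
$$\operatorname{Hom}(M_\infty,\mathcal P(<a))=0,\qquad\operatorname{Hom}(M_\infty,E_a)\ne0.$$
For the dual stability condition, $M_\infty^\vee\in(T^\vee)^\perp$ therefore has $\phi^+=-a$. Moreover, $T^\vee$ is closed under truncation to phases $>-a$. ∎

## 5. Proof of Theorem 1.2

Fix $T$ and $M$ as in Proposition 4.3. For every $\sigma$, write
$$a(\sigma)=\phi^+_\sigma(M),\qquad T_+(\sigma)=T\cap\mathcal P_\sigma(>a(\sigma)-1).$$
We first attach a numerical class to $M$.

**Lemma 5.1.** *Let $\sigma$ be arbitrary, $a=a(\sigma)$, and $\mathcal A=\mathcal P(a-1,a]$. There is $\nu\in K_\sigma(a)$ with the following properties.*

1. *If $E\in T_+(\sigma)$, every quotient $Q$ of $E_{\le a}$ in $\mathcal A$ satisfies $v(Q)\cdot\nu\ge0$.*
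2. *If $\sigma'$ is at slicing distance less than $1/8$ from $\sigma$, then $a(\sigma')\ge\phi_{\sigma'}(\nu)$.*

*Here $\phi_{\sigma'}$ denotes the value of $\pi^{-1}\arg Z_{\sigma'}$ nearest to $a$.*

*Proof.* The additive function
$$\rho=-\operatorname{Im}(e^{-i\pi a}Z_\sigma)$$
is nonnegative on $\mathcal A$ and vanishes exactly on $\mathcal P(a)$.

For small $\epsilon>0$, choose a nonzero map $G\to M$ with $G$ semistable of phase greater than $a-\epsilon$. The subobjects of $G$ with all phases at least $a-1+\epsilon$ have bounded mass. If $\phi(G)<a$, this follows from the bound $\rho\le\rho(G)$. If $\phi(G)=a$, it follows from finite length. Among these subobjects, choose a maximal one that maps to zero in $M$, and let $G_\epsilon$ be the quotient.

Then $0\ne G_\epsilon\in\mathcal P(a-\epsilon,a]$. By maximality,
$$\operatorname{Hom}(C,G_\epsilon)\hookrightarrow\operatorname{Hom}(C,M)\quad\text{for }C\in\mathcal P(\ge a-1+\epsilon).\tag{5.1}$$
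Let $\nu$ be a subsequential limit of $v(G_\epsilon)/m(G_\epsilon)$ as $\epsilon\to0$. It lies in $K_\sigma(a)$.

For (1), by (2.4) we may replace $Q$ by $Q/Q_a$. We have $\operatorname{Hom}(Q,M)\subset\operatorname{Hom}(E,M)=0$. For small $\epsilon$, (5.1) gives $\operatorname{Hom}(Q,G_\epsilon)=0$, and comparison of phases gives $\operatorname{Hom}(G_\epsilon,Q)=0$. Thus
$$v(Q)\cdot v(G_\epsilon)=\dim\operatorname{Ext}^1(Q,G_\epsilon)\ge0.$$

For (2), apply (5.1) to the top $\sigma'$-HN factor of $G_\epsilon$. This gives $a(\sigma')\ge\phi_{\sigma'}(v(G_\epsilon))$. Both assertions follow in the limit. ∎

For $0\ne E\in T$, consider the continuous function
$$\gamma_E(\sigma)=\phi^-_\sigma(E)-a(\sigma)+1.$$

**Lemma 5.2.** *The class $T_+=T_+(\sigma)$ is independent of $\sigma$. If $\inf_{E\in T_+}\gamma_E(\sigma)=0$ and $\nu$ is as in Lemma 5.1, then*
$$Z_{\sigma'}(\nu)\in\mathbb R_{>0}\,e^{i\pi a(\sigma')}\quad\text{for every }\sigma'.$$

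*Proof.* Work in a compact neighborhood of slicing diameter less than $1/8$. Suppose $0<\gamma=\gamma_E(\sigma)<1/8$. Let $Q$ be the bottom HN factor of $E$, and put $q=-v(Q)/m(Q)\in K_\sigma(a(\sigma)+\gamma)$.

Lemma 5.1(1) gives $q\cdot\nu\le0$. By (2.3), $(q^\perp,\nu^\perp)\ge\cos\pi\gamma$. Both vectors have length at most one, so $\|q^\perp-\nu^\perp\|\le\pi\gamma$. Also $|Z_\sigma(q-\nu)|\le\pi\gamma$.

For $\sigma'$ in the neighborhood, the composite from $E$ to the bottom $\sigma'$-factor of $Q$ is nonzero, by comparison of phases. Hence $\phi^-_{\sigma'}(E)+1\le\phi_{\sigma'}(q)$. We obtain
$$\gamma_E(\sigma')+\bigl(a(\sigma')-\phi_{\sigma'}(\nu)\bigr)\le\phi_{\sigma'}(q)-\phi_{\sigma'}(\nu)\le C\gamma_E(\sigma),\tag{5.2}$$
where $C$ depends only on the neighborhood. The term in parentheses is nonnegative by Lemma 5.1(2).

The open set $\{\gamma_E>0\}$ has no boundary point. Indeed, letting $\sigma$ approach one in (5.2) would give $\gamma_E\le0$ on a whole neighborhood of it. Connectedness proves the first assertion.

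By (5.2), the condition $\inf_{E\in T_+}\gamma_E=0$ is open and closed. If it holds, (5.2) also shows that $a$ is locally the phase of a fixed vector, and that near $\sigma$ this vector is $\nu$. Thus $a$ is real analytic, and analytic continuation proves the second assertion. ∎

*Proof of Theorem 1.2.* We prove that $T$ is generated by a semibrick as stated, or equals $T_S$ for a brick $S$ with $v(S)^2=0$. This assertion is invariant under duality. We may therefore take $\sigma$, $M$ and $a$ as in Proposition 4.3.

Put $\mathcal A=\mathcal P(a-1,a]$. Then $\mathcal W=T\cap\mathcal A$ is wide in $\mathcal A$ and is a bounded heart of $T$. If $\mathcal W$ has finite length, its simple objects form the required semibrick. Assume from now on that it does not.

Take $\nu$ and $\rho$ from Lemma 5.1, and put $r(F)=v(F)\cdot\nu$. Both $\rho$ and $r$ are nonnegative on $\mathcal W$.

*Step 1. The vector $\nu$ is isotropic.*

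Some $F\in\mathcal W$ has an infinite strictly monotone chain of subobjects $F_n$ in $\mathcal W$. Their classes are distinct, so $m(F_n)\to\infty$.

For each $\delta>0$, the HN factors of $F_n$ of phase at least $a-1+\delta$ have bounded total mass. Indeed, $(F_n)_a\subset F_a$, the remaining phases are at most $\phi^+(F/F_a)<a$, and $\rho(F_n)\le\rho(F)$. Therefore $\phi^-(F_n)\to a-1$, and along a subsequence
$$v(F_n)/m(F_n)\to-\nu',\qquad\nu'\in K_\sigma(a).$$
Since $r(F_n)\ge0$, (2.4) gives $\nu'=\nu$ and $\nu^2=0$. In particular, $\nu$ lies in the real span of $v(T)$, and the second assertion of Lemma 5.2 applies.

*Step 2. The function $r$ vanishes on $T$, and there is a brick $S\in\mathcal W$ with $v(S)\cdot v(T)=0$.*

First suppose that $\nu$ is proportional to an integral vector. Then $\rho$ and $r$ are discrete, and $\mathcal A$ is noetherian. Put $\ell=\rho+r$. Objects of $\mathcal W$ with $\ell=0$ have finite length, and their classes lie in $\mathbb R_{\ge0}\nu$.

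Choose $F\in\mathcal W$ of infinite length with $\ell(F)$ minimal. Dividing by its largest subobject with $\ell=0$, we may assume that every nonzero $F'\subset F$ in $\mathcal W$ has $\ell(F')>0$. By minimality, $F/F'$ has finite length. Hence $F'$ has infinite length and $\ell(F')=\ell(F)$. It follows that every nonzero endomorphism of $F'$ is injective, so $F'$ is a brick.

Take an infinite descending chain $F_n\subset F$. Then $v(F_n)=v(F)-t_n\nu$ with $t_n\to\infty$. The inequality
$$0\le v(F_n)^2=v(F)^2-2t_nr(F)$$
forces $r(F)=0$.

Suppose $W\in\mathcal W$ has $r(W)>0$. After taking a quotient, $W$ has no nonzero subobject in $\mathcal W$ with $r=0$. Then $\operatorname{Hom}(F_n,W)=0$, and
$$t_nr(W)-v(F)\cdot v(W)=\chi(F_n,W)\le\dim\operatorname{Hom}(W,F_n)\le\dim\operatorname{Hom}(W,F).$$
This fails for large $n$. Thus $r=0$ on $T$, and we may take for $S$ a simple factor of a nonzero $F/F_n$.

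Now suppose that $\nu$ is not proportional to an integral vector, and that $F\in\mathcal W$ has $r(F)>0$. Write $\rho(x)=u\cdot x$, where $u^2=1$ and $u\cdot\nu=0$. The isometries
$$x\mapsto x+\lambda(x\cdot\nu)u-\lambda(x\cdot u)\nu-\tfrac12\lambda^2(x\cdot\nu)\nu$$
fix $\nu$ and send $u$ to $u-\lambda\nu$. Apply them to the positive plane of $\sigma$. By Lemma 5.2, the function $\rho$ of the resulting stability condition is $\rho-\lambda r$. Hence $\rho_{\sigma'}(F)<0$ on a nonempty open set of $\sigma'$.

Locally, the HN factors of $F$ have finitely many classes, and none is proportional to $\nu$. We can therefore choose a rational $\sigma'$ in this open set such that $a'=a(\sigma')$ is not an HN phase of $F$. Since $F\in T_+$ and $\rho_{\sigma'}(F)<0$, its $\sigma'$-truncation $X=F_{>a'}$ is nonzero. Corollary 3.5(1), Lemma 4.1(1) and maximality give $X\in T$. Then $X[-1]\in T_+$, so all $\sigma$-phases of $X$ exceed $a$. This contradicts the existence of the nonzero map $X\to F$.

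Thus $r=0$ on $T$ in this case too. The radical of the real span of $v(T)$ is a rational isotropic subspace containing $\nu$. Since $\nu$ is irrational, it is a plane, and its orthogonal is negative semidefinite. Any brick $S\in\mathcal W$ has $v(S)^2\ge0$, so $v(S)$ lies in this radical.

*Step 3. We have $T=T_S$.*

Consider the objects of $\mathcal A$ with $r=0$ all of whose quotients have $r\ge0$. As in King's theory [Ki], they form a wide subcategory. It is $\mathbb G$-invariant, and it contains $\mathcal W$ by Lemma 5.1(1). The complexes with cohomology in it form a thick subcategory, which is proper because $r$ vanishes on it. By maximality it equals $T$. Hence $T$ contains every translate of $S$.

Pass to the partner attached to $S$. There $T$ contains all skyscraper sheaves, and all its objects have rank zero. Let $E\in T$ have top cohomology sheaf $H$ in degree zero. The connecting map of its truncation lies in
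$$\operatorname{Hom}(H,(\tau_{<0}E)[1])=\operatorname{Hom}(\mathcal H^{-1}E,H)^*.$$
By Krull's intersection theorem and finite-dimensionality, some $H'\subset H$ of finite colength has $\operatorname{Hom}(\mathcal H^{-1}E,H')=0$. The fiber of $E\to H/H'$ is then $\tau_{<0}E\oplus H'$, and it belongs to $T$.

Thus $H$ and $\tau_{<0}E$ belong to $T$, and $H$ is torsion. By induction $T\subset T_S$, and maximality gives equality. ∎

## 6. Proof of Theorems 1.1 and 1.3

**Lemma 6.1.** *Let $\mathcal H$ be a bounded heart of a thick subcategory $T_0\subset D$. Suppose that for all $F,F'\in\mathcal H$, we have $\operatorname{Hom}(F,F'_g)=0$ for general $g$. Then every thick subcategory $T\subset T_0$ is closed under $\mathcal H$-cohomology.*

*Proof.* Let $E\in T$ have top cohomology $H$ in degree zero. The connecting map $\delta:H\to(\tau_{<0}E)[1]$ is a functional on $\operatorname{Hom}(H^{-1}E,H)$. By Lemma 2.1(3), its composite with $H^{(n)}\to H$ vanishes for large $n$. Since $\delta$ is invertible in $D/T$, the map $H^{(n)}\to H$ is zero there.

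Let $\Psi(Y)$ be the fiber of $Y^{(n)}\to Y$. This exact functor preserves $T$ and $\mathcal H$. We have shown that $H\to\Psi H[1]$ is a split monomorphism in $D/T$. So is its iterate $H\to\Psi^3H[3]$, which is zero by Serre duality. (A similar iteration appears in [Po, Proposition 2.1].) Thus $H\in T$, and we conclude by induction. ∎

The lemma applies to the extension closure of a semibrick, by Lemma 2.1(4). A wide subcategory of a length category has finite length. Therefore *every thick subcategory of a category of type (1) is again of type (1)*.

It also applies to the torsion sheaves on the partner attached to $S$. Indeed, for general $g$, no associated point of $F'_g$ lies in $\operatorname{Supp}F$.

**Lemma 6.2.** *If $Z$ is a closed subset of positive dimension in a twisted partner, then $D_Z$ is not generated by a semibrick.*

*Proof.* By the preceding observation, we may assume that $Z$ is an irreducible curve. The Brauer class is trivial on $Z$, and $\mathrm D^b(\operatorname{coh}Z)$ has a classical generator [Ro]. Thus $D_Z$ has one, and a generating semibrick $\mathfrak B$ would be finite.

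Some $B\in\mathfrak B$ has support $Z$. We have $B\otimes P\not\cong B$ for general $P\in\operatorname{Pic}^0A'$. To see this, pull back a cohomology sheaf to the normalization of $Z$, divide by torsion, and take determinants.

For general $P$, the argument of Lemma 2.1(4) gives
$$\operatorname{Ext}^{\le0}(B',B\otimes P)=0=\operatorname{Ext}^{\le0}(B\otimes P,B')\quad\text{for all }B'\in\mathfrak B.$$
For the t-structure defined by $\mathfrak B$, the nonzero object $B\otimes P$ thus lies both in degrees $\ge1$ and in degrees $\le-1$. This is impossible. ∎

*Proof of Theorem 1.1.* Categories of type (2) consist of torsion complexes, so they are proper. By Lemma 6.2 and the observation before it, categories of type (1) are proper and the two types are disjoint.

Let $T$ be proper and not of type (1). By the proof of Theorem 1.2, $T\subset T_S$ for some $S$. Work on the attached partner. By Lemma 6.1, $T$ is generated by a wide category $\mathcal W$ of torsion sheaves.

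We use Takahashi's theorem [Ta] that every wide subcategory of finitely generated modules over a commutative noetherian ring is a Serre subcategory. The Brauer class causes no difficulty, as it is trivial on closed subschemes of dimension at most one. In particular, if a finite length sheaf belongs to $\mathcal W$, so does $\mathcal O_x$ for every $x$ in its support.

*Claim. Let $C$ be a one-dimensional component of the support of $F\in\mathcal W$. If $\mathcal O_x\in\mathcal W$ for some $x\in C$, then $D_C\subset T$.*

Let $Y$ be the scheme-theoretic support of $F$. Since $C\setminus\{x\}$ is affine, there is a function on $Y\setminus\{x\}$ that is supported on $C$ and invertible at its generic point. Multiplication by this function extends to a map $\mathfrak m_x^nF\to F$ for large $n$. Its source lies in $\mathcal W$. Its image is therefore a sheaf in $\mathcal W$ with support exactly $C$.

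For any sufficiently large thickening $C'$ of $C$, the category $\mathcal W\cap\operatorname{coh}C'$ is the preimage of a wide subcategory of $\operatorname{coh}(C'\setminus\{x\})$. The latter contains a module of full support, so it is everything by Takahashi's theorem. This proves the claim.

Let $Z$ be the union of the curves $C$ with $D_C\subset T$. By the claim, each connected component of the support of a sheaf in $\mathcal W$ is contained in $Z$ or disjoint from $Z$.

The sheaves with support disjoint from $Z$ have finite length in $\mathcal W$. Indeed, an infinite descending chain would eventually have zero-dimensional successive quotients. These cannot all be supported at isolated points of the original support, so the claim would put a curve of that support in $Z$.

Let $\mathfrak B$ be the set of simple objects among these sheaves. Then $T=\langle D_Z,\mathfrak B\rangle$, and $Z\ne\emptyset$ because $T$ is not of type (1). ∎

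*Proof of Corollary 1.4.* If $E$ is a brick, every brick $B\in\langle E\rangle$ is a shift of $E$. Indeed, for the t-structure defined by $E$, the top cohomology of $B$ surjects onto $E$ and the bottom cohomology contains $E$. This gives a nonzero endomorphism of $B$ of degree $\le0$ factoring through a shift of $E$. It must be invertible.

Suppose the $E_i$ lie in a maximal thick subcategory. That category has a heart $\mathcal H$ as in Lemma 6.1. Each $\langle E_i\rangle\cap\mathcal H$ contains a brick, so after shifting we have $E_i\in\mathcal H$. Then $\operatorname{Ext}^{\le0}(E_i,(E_j)_g)=0$ for general $g$, and Serre duality leaves only degree one.

For line bundles, this gives the stated equations. Conversely, if the equations hold, the objects $L_i[n_i]$ form a semibrick and generate a proper subcategory. ∎

*Proof of Theorem 1.3.* (1) A prime in the twisted Fourier–Mukai locus contains $D_C$ for some curve $C$, so it is not of type (1).

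Conversely, let $T$ be a prime of type (2). Write $T=\langle D_Z,\mathfrak B\rangle$ on a partner attached to a brick, as in the proof of Theorem 1.1. We use that a prime is not an intersection of strictly larger thick subcategories.

If $\mathfrak B$ consists of skyscraper sheaves, then $T$ is an intersection of primes $\{E\mid E_y=0\}$. Hence it is one of them.

Otherwise some $B\in\mathfrak B$ has one-dimensional support. Disjoint irreducible curves on an abelian surface are fibers of one elliptic fibration, so all objects of $T$ are supported on its fibers. For a fiber $C$, let $T^C$ be generated by $T$ and all complexes supported on the other fibers. Then $T=\bigcap_C T^C$. Thus $T=T^C$ for some $C$, and necessarily $C=\operatorname{Supp}B$. All members of $\mathfrak B$ are supported on $C$. Since $B$ maps nontrivially to every skyscraper sheaf on $C$, the set $\mathfrak B$ contains no skyscraper sheaf.

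A general translate of $B$ is orthogonal to any given object of $T$. Hence $v(B)^2=0$ and $T\subset T_B$. Write $T=\langle D_{Z'},\mathfrak B'\rangle$ on the partner attached to $B$, where $B$ is a skyscraper sheaf.

If its support lay on an irreducible curve $C'\subset Z'$, then the indecomposable category $D_{C'}$ would lie in the orthogonal summand $\langle\mathfrak B\rangle$ of $T$. This contradicts Lemma 6.2. Therefore $B\in\mathfrak B'$. By the dichotomy just proved, $\mathfrak B'$ consists of skyscraper sheaves, and $T$ lies in the twisted Fourier–Mukai locus.

(2) There are $\#\mathbb C$ isomorphism classes in $D$, which gives the upper bound.

Fix $x\in A$ and a very ample line bundle $L$. For a nonempty proper subset $\Sigma\subset\operatorname{Pic}^0A$, put
$$\mathfrak B_\Sigma=\{L^{-1}[1]\}\cup\{P\mid P\in\Sigma\}\cup\{\mathcal I_x\otimes P\mid P\notin\Sigma\}.$$
There are no nonzero maps between distinct sheaves in this list. Moreover, $L\otimes P$ and $L\otimes\mathcal I_x\otimes P$ have no higher cohomology. Thus $\mathfrak B_\Sigma$ is a semibrick, and it lies in a maximal thick subcategory $T_\Sigma$, which is prime.

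The classes of $\mathfrak B_\Sigma$ span a lattice of signature $(2,1)$, which is not orthogonal to any nonzero isotropic vector. Hence $T_\Sigma$ is of type (1).

If $T_\Sigma=T_{\Sigma'}$ with $\Sigma\ne\Sigma'$, this category contains both $P$ and $\mathcal I_x\otimes P$ for some $P$. It then contains $L^{-1}$, $P$ and $\mathcal O_x$. The Ext groups from each of these three objects to any translate of a later one are nonzero and concentrated in degree zero. No choice of shifts puts them all in degree one, so the three objects generate $D$ by Corollary 1.4. This contradiction shows that the $T_\Sigma$ are distinct. ∎
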